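\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Trodd}{\operatorname{Tr}^{\rm odd}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{The determinant of the spectral localizer computes\\ $\eta$-invariants and the axion angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Compressing the Dirac operator of an odd Fredholm module by a projection gives a selfadjoint operator whose reduced $\eta$-invariant, taken modulo the integers, is a secondary index pairing. We obtain this pairing from the phase of the determinant of a finite matrix, a non-selfadjoint spectral localizer. The result covers twisted Dirac operators on all closed odd dimensional spin manifolds, and disordered insulators with a mobility gap in every odd dimension $d\geq 3$. For the latter, the pairing is shown to exist almost surely and to be non-random. This gives a gauge invariant finite volume formula for the Chern--Simons axion angle. \hfill MSC2020: 19K56, 58J28, 82B44
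\end{abstract}

\section{Statement of the result}
\label{sec-result}

Loring and Schulz-Baldes showed that an odd index pairing is half the signature of a finite matrix, the spectral localizer \cite{LS1,LS2}. Their theorem has since been carried over to even, real and semifinite pairings and to $KK$-theory, see \cite{DSW,Dun}. All of these results concern homotopy invariants. Index theory also has secondary invariants, which take values in the circle and move when the data are deformed. The basic one is the $\eta$-invariant \cite{APS}. In solid state physics it appears as the Chern--Simons or axion angle $\theta$ of a three-dimensional insulator, the geometric part of the magnetoelectric response \cite{QHZ,EMV}.

This angle is hard to calculate. Its defining integral over the Brillouin torus requires a smooth gauge, and for several bands there is no analogue of the gauge invariant discretization of the Berry phase \cite{CV}. In real space one has a formula for crystallites with insulating surface \cite{MSCV}, formulas for the symmetric cases $\theta\in\{0,\pi\}$ \cite{Lor,HMBK}, and a formula for the change of $\theta$ along a path of disordered insulators \cite{LP1} (see \cite{LP2} for numerics in a mobility gap). The purpose of this paper is to show that the localizer also computes the secondary invariant, once the signature is replaced by the phase of a determinant. No gauge, symmetry, path or insulating surface is needed.

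\vspace{.1cm}

Here is the general setting. Let $D$ be a selfadjoint operator and $P$ an orthogonal projection on a Hilbert space $\Hh$. Put $F=2P-\one$ and $\jb{t}=(1+|t|^2)^{1/2}$. The first two hypotheses are summability, in some dimension $d>0$, and smoothness.
\begin{itemize}
\item[(A)] $\jb{D}^{-q}$ is trace class for all $q>d$.
\item[(B)] $P$ preserves $\Hh_\infty=\bigcap_k{\rm dom}(D^k)$, and $\jb{D}^{s-\epsilon}[D,P]\jb{D}^{-s}$ is bounded for all $s\in\RM$, $\epsilon>0$.
\end{itemize}
The loss of $\epsilon$ leaves room for a mobility gap, in which $[D,P]$ may be unbounded. Under (A) and (B), $D_P=PDP$ is selfadjoint on $\Ran(P)$ with compact resolvent, and the sum over its eigenvalues
$$
\eta(z)\;=\;\sum_{\lambda\neq 0}\sgn(\lambda)\,|\lambda|^{-z}
$$
converges for $\Re z>d$. If it continues holomorphically to $z=0$, the reduced $\eta$-invariant is
$$
\xi(D_P)\;=\;\tfrac12\big(\eta(0)+\dim\Ker(D_P)\big)\;.
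$$

To define the localizer, fix a smooth even function $g:\RM\to[0,1]$ with $g(0)=1$ and support in $[-1,1]$. For $\rho\geq 1$ put $\kappa=1/\rho$ and $G=g(\kappa D)$, and let $\pi_\rho$ be the partial isometry from $\Hh$ onto the finite dimensional space $\Ran(\chi(|D|\leq\rho))$. The localizer of $P$ is the matrix
\begin{equation}
\label{eq-loc}
L_\rho(P)\;=\;\pi_\rho\,\big(\kappa D+i\,GFG\big)\,\pi_\rho^*\;.
\end{equation}
For the zero projection, $L_\rho(0)=\pi_\rho(\kappa D-iG^2)\pi_\rho^*$ is an explicit diagonal matrix.

The last hypothesis excludes local terms that are odd in $D$. It will be verified in both examples below. A smooth $f:\RM\to\CM$ is called a symbol of decay $b\in\RM$ if $|f^{(j)}(t)|\leq C_j\jb{t}^{-b-j}$ for all $j$. A {\it word} of decay $b$ is a product
$$
W(D)\;=\;f_0(\kappa D)\,F\,f_1(\kappa D)\,F\cdots F\,f_r(\kappa D)
$$
with symbols whose decays add up to $b$. The symbols may depend continuously on a parameter $u\in[0,1]$, with uniform constants $C_j$. For $b>d$ the odd trace of $W$ is
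$$
\Trodd (W)\;=\;\int_0^1du\;\big(\Tr W(D)-\Tr W(-D)\big)\;.
$$
\begin{itemize}
\item[(C)] There is $\alpha_0\in(0,1]$ such that $\Trodd(W)=O(\kappa^\alpha)$ as $\kappa\to0$, for every word of decay $b>d$ and every $\alpha<\alpha_0$.
\end{itemize}

\noindent{\bf Theorem 1}
{\sl Suppose that {\rm (A), (B)} and {\rm (C)} hold. Then $\eta(z)$ continues holomorphically to $\Re z>-\alpha_0$. For large $\rho$ the matrix $L_\rho(P)$ has a uniformly bounded inverse, and for all $\alpha<\alpha_0$
\begin{equation}
\label{eq-main}
2\pi\,\xi(D_P)\;=\;\arg\frac{\det L_\rho(P)}{\det L_\rho(0)}\;+\;O(\rho^{-\alpha})\qquad\mbox{\rm mod }2\pi\;.
\end{equation}
}

The heuristic behind \eqref{eq-main} comes from quantum field theory. There the regularized determinant of a massive Dirac operator has an $\eta$-invariant as its phase \cite{ADM}, and a position dependent mass matrix produces Hopf and Chern--Simons terms \cite{AW}. Rigorous results on such phases for $\zeta$-regularized determinants are in \cite{AB}, and a lattice version with Wilson fermions was proposed in \cite{AK}. In \eqref{eq-main} the determinant is that of a spectral truncation, and no underlying manifold is required. The tapering by $G$ is borrowed from the proofs in \cite{LS1,LS2}.

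\vspace{.3cm}

\noindent{\bf Example 1:} Let $M$ be a closed Riemannian spin manifold of odd dimension $d$, let $D$ be the Dirac operator on $\CM^N$-valued spinors, and let $P$ be a smooth function from $M$ to the projections on $\CM^N$. Then $D_P$ is the Dirac operator twisted by the bundle $\Ran(P)$, and every Hermitian bundle with connection arises in this way \cite{NR}. Hypotheses (A) and (B) are standard, and (C) holds with $\alpha_0=1$, see Section~\ref{sec-odd}. The regularity of $\eta(z)$ is classical here \cite{APS,BF}. Formula \eqref{eq-main} approximates $\xi(D_P)$ mod $\ZM$ using only the matrix elements of $P$ between finitely many eigenspinors of the untwisted operator. \hfill$\diamond$

\vspace{.3cm}

\noindent{\bf Example 2:} Let $d=2n-1\geq3$ and $\Gamma=(\ZM+\frac12)^d$. Let $\gamma_1,\ldots,\gamma_d$ be anticommuting selfadjoint unitaries on $S=\CM^{2^{n-1}}$ with $\gamma_1\cdots\gamma_d=i^{n-1}$. On $\Hh=\ell^2(\Gamma,\CM^N)\otimes S$ take
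$$
D\;=\;\sum_{j=1}^dX_j\otimes\gamma_j\;,
$$
where the $X_j$ are the position operators. Let $\omega=(\omega_x)_{x\in\Gamma}$ be independent and identically distributed, and let $\omega^z$ arise from $\omega$ by replacing $\omega_z$ with an independent copy. We consider random projections $P=P_\omega$ on $\ell^2(\Gamma,\CM^N)$ whose $N\times N$ blocks $P_{xy}$ satisfy, for every $m$:
\begin{itemize}
\item[(H1)] $U_aP_\omega U_a^*=P_{\omega(\cdot-a)}$ for $a\in\ZM^d$, where $U_a$ is the (ordinary or magnetic) translation;
\item[(H2)] $\EE\,\|(P_\omega)_{xy}\|\leq C_m\jb{x-y}^{-m}$;
\item[(H3)] $\EE\,\|(P_\omega-P_{\omega^z})_{xy}\|\leq C_m\jb{x-z}^{-m}$.
\end{itemize}
These hold for the Fermi projection of an Anderson-type Hamiltonian if the Fermi level lies in a spectral gap or a mobility gap, see the appendix. Periodic insulators are the non-random case. The trace per unit volume of a covariant operator is $\Tt(Y)=\EE\tr(Y_{xx})$. \hfill$\diamond$

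\vspace{.3cm}

\noindent{\bf Theorem 2}
{\sl In Example 2, let $\alpha_0=1$ if $d\geq5$ or $P$ is non-random, and $\alpha_0=\frac12$ otherwise.
\begin{itemize}
\item[{\rm (i)}] There is a non-random angle $\theta(P)\in\RM/2\pi\ZM$ such that, almost surely, $\eta(z)$ continues holomorphically to $\Re z>-\alpha_0$ and, for all $\alpha<\alpha_0$,
\begin{equation}
\label{eq-theta}
\theta(P)\;=\;2\pi\,\xi(D_P)\;=\;\arg\det L_\rho(P)\;+\;O(\rho^{-\alpha})\qquad\mbox{\rm mod }2\pi\;.
\end{equation}
\item[{\rm (ii)}] Let $P_s$, $s\in[0,1]$, satisfy {\rm (H1)--(H3)} uniformly in $s$, with blocks that are continuous in probability. Then $\theta(P_s)$ is continuous in $s$.
\item[{\rm (iii)}] Suppose that the blocks of $P_s$ are $C^1$ in $s$, that both $P_s$ and $\dot P_s$ satisfy {\rm (H1)--(H3)} uniformly in $s$, and that {\rm (H2)} holds for them without expectation, uniformly in $\omega$. Then
\begin{equation}
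\label{eq-var}
\frac{d\theta}{ds}\;=\;-2\pi\,\frac{(-2\pi i)^{n-1}}{(n-1)!}\;\Tt(F\dot P\,\Omega)\;,
\qquad
\Omega\;=\;\sum_{\sigma\in S_d}\sgn(\sigma)\,[X_{\sigma(1)},P]\cdots[X_{\sigma(d)},P]\;.
\end{equation}
\end{itemize}
}

For a periodic insulator, $D$ is the Dirac operator of the Brillouin torus and $D_P$ is its twist by the Berry connection. By \cite{APS}, $\theta(P)$ is then the Chern--Simons invariant of this connection. For $d=3$ it is the usual axion angle, up to the sign fixed by the orientation. For disordered insulators with a spectral gap, the right side of \eqref{eq-var} is the second Chern form by which \cite{LP1} expresses changes of that angle. Part (i) gives the angle itself, and it needs no spectral gap. The Hall conductivities need not vanish. If they do not, the axion angle is known to depend on the origin \cite{Moo}, which is here the center of a lattice cube.

\vspace{.2cm}

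The odd index pairing reappears for chiral systems. Let $F=\left(\begin{smallmatrix}0&U\\U^*&0\end{smallmatrix}\right)$ with $[D,U]$ bounded. Then ${\rm diag}(\one,-\one)L_\rho(P)$ is the tapered selfadjoint localizer of the unitary $iU$. Removing the taper as in \cite[Section~2]{LS2}, one finds that its signature is twice the index of $\Pi U\Pi+\one-\Pi$, where $\Pi=\chi(D>0)$. So $\theta(P)$ is $\pi$ times this index, modulo $2\pi$.

\vspace{.2cm}

One limitation should be stated. Unlike the signature, the phase is not a homotopy invariant, and the theorems do not allow $F$ to be replaced by the Hamiltonian. However, $L_\rho(P)$ has size $O(\rho^d)$ and a bounded inverse, so an error of norm $\rho^{-d-1}$ in $GFG$ is harmless. With a spectral gap, a polynomial of degree $O(\log\rho)$ in the Hamiltonian can thus be used for $F$.

\section{The proof of the invertibility of the localizer}
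\label{sec-inv}

This section only uses (A) and (B). It shows that the localizer and some related operators have inverses that can be expanded into words. All estimates are uniform in the parameter $u$.

Put $\Lambda=\jb{\kappa D}$. For a family of operators $A$ on $\Hh_\infty$, defined for small $\kappa$, write $A=\Oo(a,b)$ if
$$
\|\Lambda^{s+b-\epsilon}A\,\Lambda^{-s}\|\;\leq\;C_{s,\epsilon}\,\kappa^{a-\epsilon}
\qquad\mbox{for all }s\in\RM,\ \epsilon>0\;.
$$
The pairs $(a,b)$ add under products, and $f(\kappa D)=\Oo(0,b)$ for a symbol of decay $b$. If $b>0$, then $\|A\|=O(\kappa^{a-\epsilon})$. As $\Lambda\geq\kappa\jb{D}$, hypothesis (A) gives the trace norm bound
\begin{equation}
\label{eq-tracenorm}
\|A\|_1\;=\;O(\kappa^{a-d-\epsilon})\qquad\mbox{if }b>d\;.
\end{equation}

\noindent{\bf Lemma 1} {\sl One has $F=\Oo(0,0)$, and $[f(\kappa D),F]=\Oo(1,b+1)$ for every symbol $f$ of decay $b$.}

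\vspace{.2cm}

\noindent{\bf Proof.} First, $B=[D,F]$ is $\Oo(0,0)$. For $s\geq\epsilon$ this follows from (B), because $\Lambda^{s-\epsilon}\leq C(\one+\kappa^{s-\epsilon}\jb{D}^{s-\epsilon})$ and $\|\jb{D}^{t}\Lambda^{-s}\|\leq\kappa^{-t}$ for $0\leq t\leq s$. Taking adjoints covers $s\leq0$, and interpolation the remaining $s$. The Leibniz rule now proves the second claim for $f(t)=(t+i)^k$, $k\in\ZM$. Hence $(\kappa D+i)^kF(\kappa D+i)^{-k}$ is uniformly bounded, and the first claim follows by interpolation.

Multiplying $f$ by a power of $t+i$, we may assume $0<b\leq1$. Let $\tilde f$ be an almost analytic extension, supported in $|\Im \zeta|\leq\jb{\Re \zeta}$, with $|\bar\partial\tilde f(\zeta)|\leq C|\Im \zeta|^2\jb{\zeta}^{-b-3}$. The Helffer--Sj\"ostrand formula \cite{DS} gives
$$
[f(\kappa D),F]\;=\;-\frac{\kappa}{\pi}\int d^2\zeta\;\bar\partial\tilde f(\zeta)\,(\kappa D-\zeta)^{-1}B\,(\kappa D-\zeta)^{-1}\;.
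$$
For $0\leq\beta\leq1$ one has $\|\Lambda^\beta(\kappa D-\zeta)^{-1}\|\leq C\jb{\zeta}^\beta|\Im \zeta|^{-1}$. Use this for both resolvents with $2\beta=b+1-\epsilon$. The remaining integrand is $O(\jb{\zeta}^{-2-\epsilon})$, which is integrable. \hfill$\Box$

\vspace{.2cm}

Every operator below is built from $D$ and $F$ by a formula that can also be applied to $-D$ and $F$. Let $\Aa^b$ consist of those families $A$ for which, given $m$, there is a finite sum $W$ of words of decay $b$ with $A(\pm D)-W(\pm D)=\Oo(m,m)$. Elements of $\Aa^b$ are $\Oo(0,b)$, and $\Aa^b\Aa^{b'}\subset\Aa^{b+b'}$. We say that $A\in\Aa^b$ has leading symbol $(\sigma_+,\sigma_-)$, a pair of symbols of decay $b$, if
$$
A\;-\;\sigma_+(\kappa D)\,P\;-\;\sigma_-(\kappa D)\,(\one-P)\;=\;\Oo(1,b+1)\;.
$$
By Lemma 1, leading symbols multiply componentwise.

\vspace{.2cm}

\noindent{\bf Lemma 2} {\sl Let $T\in\Aa^{-1}$ have a leading symbol with $|\sigma_\pm(t)|\geq c\jb{t}$. For small $\kappa$, $T$ is a bijection of $\Hh_\infty$, and $T^{-1}\in\Aa^1$ has leading symbol $(1/\sigma_+,1/\sigma_-)$.}

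\vspace{.2cm}

\noindent{\bf Proof.} Let $Q=\sigma_+(\kappa D)^{-1}P+\sigma_-(\kappa D)^{-1}(\one-P)$. Then $E=\one-TQ$ lies in $\Aa^0$ and is $\Oo(1,1)$. So $\|E\|\leq\frac12$ for small $\kappa$, and
$$
(\one-E)^{-1}\;=\;\sum_{k<2m}E^k\;+\;E^m(\one-E)^{-1}E^m\;.
$$
Choosing $m>|s|$ shows that $(\one-E)^{-1}=\Oo(0,0)$. The last term is therefore $\Oo(2m,2m)$, and $(\one-E)^{-1}\in\Aa^0$. Thus $Q(\one-E)^{-1}$ is a right inverse with the stated properties. The same argument for $\one-QT$ gives a left inverse. \hfill$\Box$

\vspace{.2cm}

The operator $\kappa D+iGFG$ has leading symbol $(t+ig^2,t-ig^2)$, and it contains $L_\rho(P)$ as a direct summand. Its inverse differs from the uniformly bounded operator $Q$ by $O(\kappa^{1-\epsilon})$ in norm. This proves the invertibility claim in Theorem~1.

A second application concerns the block diagonal part of $D$,
$$
\widehat D\;=\;PDP+(\one-P)D(\one-P)\;=\;D+\tfrac12F[D,F]\;.
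$$
By (B), $(\widehat D-D)\jb{D}^{-1/2}$ is bounded. So $\widehat D$ is selfadjoint on the domain of $D$ and satisfies (A). It commutes with $P$ and restricts to $D_P$. Moreover $\kappa\widehat D\in\Aa^{-1}$ has leading symbol $(t,t)$. Lemma~2 applies to $\kappa\widehat D-\zeta$ for $\zeta\notin\RM$. Hence, if $f$ is rational of decay $b$ and has no real poles,
\begin{equation}
\label{eq-rational}
f(\kappa\widehat D)\in\Aa^b\;,\qquad\mbox{with leading symbol }(f,f)\;.
\end{equation}

\section{The proof of $\eta$-invariant $=$ phase via a homotopy of determinants}
\label{sec-homotopy}

We now prove the rest of Theorem~1. Fix $0<\alpha<\alpha_0$. By \eqref{eq-tracenorm}, remainders $\Oo(m,m)$ with $m\geq d+2$ have trace $O(\kappa)$. Therefore (C) implies
\begin{equation}
\label{eq-oddA}
\Trodd(A)\;=\;O(\kappa^\alpha)\qquad\mbox{for }A\in\Aa^b,\ b>d\;.
\end{equation}
This will be used three times. The words that occur are finite in number, and their symbols depend only on $g$ and $d$. Fix an integer $p$ with $2p>d$ and put $k(t)=(1+t^2)^{-p}$.

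\vspace{.2cm}

The first step is the continuation of $\eta(z)$. Let $\psi$ be an odd rational function of decay $2p+1$ without real poles, and set
$$
J_\psi(\kappa)\;=\;\Tr\big(P\,\psi(\kappa\widehat D)\big)\;=\;\sum_\lambda\psi(\kappa\lambda)\;,
$$
where $\lambda$ runs through the eigenvalues of $D_P$. This trace changes sign with $D$, so it is half an odd trace. By \eqref{eq-rational} and \eqref{eq-oddA} it is $O(\kappa^\alpha)$ as $\kappa\to0$. It is clearly $O(\kappa^{-2p-1})$ as $\kappa\to\infty$. For $d<\Re z<2p+1$, termwise integration gives
\begin{equation}
\label{eq-mellin}
\int_0^\infty d\kappa\;\kappa^{z-1}J_\psi(\kappa)\;=\;\eta(z)\int_0^\infty dt\;t^{z-1}\psi(t)\;,
\end{equation}
and both integrals are holomorphic for $-\alpha<\Re z<2p+1$. For $\psi(t)=t(1+t^2)^{-p-1}$, the one on the right is the Beta function $\frac12B(\frac{z+1}{2},\frac{2p+1-z}{2})$, which has no zeros in this strip. Hence $\eta(z)$ continues holomorphically to $\Re z>-\alpha$, and \eqref{eq-mellin} holds in the whole strip for every $\psi$.

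Next define $\varphi(t)=\frac2\pi\arctan(k(t)/t)$ for $t\neq0$. It is odd, with $\varphi(0+)=1$ and $\varphi(\infty)=0$. The function
$$
\psi(t)\;=\;t\varphi'(t)\;=\;\frac2\pi\,\frac{t\,(tk'(t)-k(t))}{t^2+k(t)^2}
$$
is of the above type. For it, \eqref{eq-mellin} at $z=0$ reads $\eta(0)=-\int_0^\infty J_\psi(\kappa)\,d\kappa/\kappa$. Consequently
\begin{equation}
\label{eq-etareg}
\sum_{\lambda\neq0}\varphi(\kappa\lambda)\;=\;-\int_\kappa^\infty\frac{d\kappa'}{\kappa'}\,J_\psi(\kappa')\;=\;\eta(0)+O(\kappa^\alpha)\;.
\end{equation}

\vspace{.1cm}

The second step deforms the localizer into an operator that commutes with $P$. The path $D_u=(1-u)D+u\widehat D$ may have spectral flow. For this reason we compare with a second massive operator instead of dividing by $D_u$. With $K=k(\kappa\widehat D)$ and $u\in[0,1]$, let
\begin{align*}
T_u&\;=\;\kappa D_u+i\big((1-u)\,GFG+u\,FK\big)\;,\\
T'_u&\;=\;\kappa D_u-i\big((1-u)\,G^2+u\,K\big)\;.
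\end{align*}
The leading symbols are $(t+ih_u,t-ih_u)$ and $(t-ih_u,t-ih_u)$, where $h_u=(1-u)g^2+uk$. As $h_u$ is real and $h_u(0)=1$, Lemma~2 applies to both, uniformly in $u$. Furthermore
$$
Y_u\;=\;T_u(T'_u)^{-1}-\one\;=\;2i\big((1-u)\,GPG+u\,PK\big)(T'_u)^{-1}\;\in\;\Aa^{2p+1}
$$
is trace class. So the Fredholm determinant $\Delta_u=\det(\one+Y_u)$ exists, and it is non-zero because $T_u$ is invertible.

At $u=0$ the two operators agree on $\Ran(\chi(|D|>\rho))$. At $u=1$ both are functions of the commuting operators $\widehat D$ and $F$, and they agree on $\Ran(\one-P)$. Thus
\begin{equation}
\label{eq-ends}
\Delta_0\;=\;\frac{\det L_\rho(P)}{\det L_\rho(0)}\;,
\qquad
\Delta_1\;=\;\prod_\lambda\frac{\kappa\lambda+ik(\kappa\lambda)}{\kappa\lambda-ik(\kappa\lambda)}\;.
\end{equation}
A factor of this product equals $e^{i\pi\varphi(\kappa\lambda)}$ if $\lambda\neq0$, and $-1$ if $\lambda=0$. By \eqref{eq-etareg},
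\begin{equation}
\label{eq-Delta1}
\arg\Delta_1\;=\;2\pi\,\xi(D_P)+O(\kappa^\alpha)\qquad\mbox{mod }2\pi\;.
\end{equation}

It remains to see that the phase hardly moves along the path. Since $T_u$ and $T'_u$ are affine in $u$, the resolvent identity shows that $Y_u$ is differentiable in trace norm. One has $\partial_u\log\Delta_u=\Tr(A_u)$ with
$$
A_u\;=\;(\one+Y_u)^{-1}\partial_uY_u\;=\;T'_uT_u^{-1}\big(\partial_u(T_u-T'_u)-Y_u\,\partial_uT'_u\big)(T'_u)^{-1}\;\in\;\Aa^{2p+1}\;.
$$
Replacing $D$ by $-D$ leaves $G$ and $K$ unchanged. It therefore turns $T_u$ into $-T_u^*$ and $T'_u$ into $-(T'_u)^*$, and $\Delta_u$ into $\det(((T'_u)^{-1}T_u)^*)=\overline{\Delta_u}$. Hence the total change of the phase is an odd trace, and by \eqref{eq-oddA}
$$
\int_0^1du\;\partial_u\arg\Delta_u\;=\;\frac1{2i}\,\Trodd(A)\;=\;O(\kappa^\alpha)\;.
$$
Together with \eqref{eq-ends} and \eqref{eq-Delta1}, this proves \eqref{eq-main} and Theorem~1.

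\section{The proof of the vanishing of odd traces}
\label{sec-odd}

A priori the trace of a word is of size $\kappa^{-d}$. In Example~2, three mechanisms make its odd part small. Reflection symmetry of the spinor trace removes all orders below $\kappa^0$ in the mean. The relation $F^2=\one$ removes the order $\kappa^0$. Independence controls the fluctuations.

\vspace{.2cm}

\noindent{\bf Proposition} {\sl In Example 2, {\rm (A)} and {\rm (B)} hold almost surely. With $\alpha_0$ as in Theorem 2, every word $W$ of decay $b>d$ satisfies, for $\alpha<\alpha_0$,
\begin{equation}
\label{eq-prop}
\EE\,|\Trodd(W)|\;\leq\;C\kappa^{\alpha_0}\;,\qquad
\EE\sup_{0<\kappa\leq1}\kappa^{-\alpha}|\Trodd(W)|\;<\;\infty\;.
\end{equation}
}

\noindent{\bf Proof.} Hypothesis (A) holds because $D^2=|X|^2$. As $\|P_{xy}\|\leq1$, (H2) extends to all moments. So $\sum_{x,y}\jb{x}^{-d-1}\jb{x-y}^{mq}\|P_{xy}\|^q$ has finite expectation for all $m$ and $q\geq 1$. Almost surely, then, $\|P_{xy}\|\leq C_{m,\epsilon}(\omega)\jb{x}^\epsilon\jb{x-y}^{-m}$ for all $m$ and $\epsilon>0$, and (B) follows from the Schur test.

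{\it Expansion into closed paths.} For $x\in\Gamma$ and steps $v=(v_1,\ldots,v_r)\in(\ZM^d)^r$ with sum zero, put $x_j=x+v_1+\ldots+v_j$ and
$$
Z_v(x)\;=\;\tr\big(F_{x_0x_1}F_{x_1x_2}\cdots F_{x_{r-1}x_r}\big)\;.
$$
For $y\in\RM^d$ and arbitrary $w\in(\RM^d)^r$, put $y_j=y+w_1+\ldots+w_j$ and
$$
\Phi(y,w)\;=\;\int_0^1du\;\tr_S\Big(f_0(\gamma\cdot y_0)\cdots f_r(\gamma\cdot y_r)\,-\,f_0(-\gamma\cdot y_0)\cdots f_r(-\gamma\cdot y_r)\Big)\;.
$$
Then
\begin{equation}
\label{eq-paths}
\Trodd(W)\;=\;\sum_v\sum_{x\in\Gamma}\Phi(\kappa x,\kappa v)\,Z_v(x)\;.
\end{equation}
The function $\Phi$ is smooth. By Peetre's inequality there is $c$ such that $\Phi$ and each of its derivatives are bounded by a constant times $\jb{y}^{-b}\jb{w}^c$. By (H1) the law of $Z_v(x)$ does not depend on $x$, since magnetic phases cancel along a closed path. By (H2), applied to the longest step, all moments of $Z_v(x)$ decay faster than any power of $|v|$.

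{\it Reflections.} Rotations are implemented by conjugation on $S$. The matrix $-\one$ has determinant $-1$, and it reverses the sign of $\Phi$ by definition. Hence
$$
\Phi(Oy,Ow_1,\ldots,Ow_r)\;=\;\det(O)\,\Phi(y,w)\;,\qquad O\in{\rm O}(d)\;.
$$
Fix $y$ and choose it along the first coordinate axis. Each monomial of the Taylor series in $w$ must be odd in each of the other $d-1$ coordinate directions. So it has degree at least $d-1$, and
\begin{equation}
\label{eq-Phi}
|\Phi(y,w)|\;\leq\;C\,|w|^{d-1}\jb{y}^{-b}\jb{w}^c\;.
\end{equation}
The integral $\Psi(w)=\int dy\,\Phi(y,w)$ transforms in the same way, and its monomials are odd in all $d$ directions. Its Taylor polynomial $\Psi_d$ of degree $d$ thus contains each direction exactly once and is antisymmetric under their permutations. This means that $\Psi_d$ is a linear combination of the determinants $\det(w_{j_1},\ldots,w_{j_d})$ with $j_1<\ldots<j_d$. Also $|\Psi(w)-\Psi_d(w)|\leq C|w|^{d+1}\jb{w}^c$.

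{\it The mean.} Poisson summation gives $\sum_x\Phi(\kappa x,w)=\kappa^{-d}\Psi(w)+O(\kappa\jb{w}^c)$. Therefore
\begin{equation}
\label{eq-mean}
\EE\,\Trodd(W)\;=\;\sum_v\Psi_d(v)\,\EE Z_v(x)\;+\;O(\kappa)\;.
\end{equation}
Multiplying $F_{x_{j-1}x_j}$ by the $l$-th component of $v_j$ turns it into $-[X_l,F]_{x_{j-1}x_j}$. So the sum in \eqref{eq-mean} is a linear combination of traces $\Tt(Y)$, where $Y$ is a product of $r-d$ factors $F$ and $d$ factors $[X_l,F]$. Each commutator anticommutes with $F$, because $F^2=\one$. As $d$ is odd, $FYF=-Y$. The functional $\Tt$ is tracial on such products by (H1) and (H2). Thus $\Tt(Y)=0$, and the mean is $O(\kappa)$.

{\it The fluctuations.} Let $Z^z_v(x)$ be $Z_v(x)$ evaluated at $\omega^z$. By (H2), the $L^2$-norm of $Z_v(x)-Z_v^z(x)$ is at most $C\jb{v}^{-4m}$. Exchanging one factor at a time and using (H3), it is also at most $C\jb{v}^{2m}\jb{x-z}^{-2m}$. The geometric mean of these bounds is $C\jb{v}^{-m}\jb{x-z}^{-m}$. Take $m>d$. The Efron--Stein inequality \eqref{eq-ES} and the inequalities of Minkowski and Young now bound the standard deviation of the inner sum in \eqref{eq-paths} by
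$$
C\jb{v}^{-m}\Big(\sum_{x\in\Gamma}|\Phi(\kappa x,\kappa v)|^2\Big)^{1/2}\;\leq\;C\,\jb{v}^{c+d-1-m}\,\kappa^{\frac d2-1}\;,
$$
where \eqref{eq-Phi} was used. For large $m$ this is summable over $v$. For non-random $P$ there are no fluctuations. The first bound in \eqref{eq-prop} follows.

{\it The supremum.} The derivative $\kappa\partial_\kappa W$ is again a sum of words of decay $b$. By the first bound, $j(\kappa)=\kappa^{-\alpha}\Trodd(W)$ satisfies $\EE|j'(\kappa)|\leq C\kappa^{\alpha_0-\alpha-1}$, which is integrable on $(0,1]$. As $\sup|j|\leq|j(1)|+\int_0^1|j'|$, the second bound follows. \hfill$\Box$

\vspace{.2cm}

In Example 1 the same cancellation takes place pointwise, by the invariant theory of \cite{ABP}. Write each symbol as $f_{\rm e}(t^2)+tf_{\rm o}(t^2)$. Since $D^2$ has scalar principal symbol, the functional calculus \cite{DS} makes $W(\pm D)$ a semiclassical pseudodifferential operator of order $-b$ with Planck constant $\kappa$. Thus
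$$
\Trodd(W)\;=\;\sum_{j=0}^d\kappa^{j-d}\int_Ma_j\;+\;O(\kappa)\;.
$$
Here $a_j$ is the trace of a universal polynomial in the covariant derivatives of $F$ and of the curvature tensor $R$. It has weight $j$, if $\nabla^lF$ has weight $l$ and $\nabla^lR$ has weight $l+2$. Passing from $D$ to $-D$ amounts to reversing the orientation. By Weyl's theorem on orthogonal invariants, $a_j$ is therefore a sum of complete contractions in each of which $d$ indices are alternated.

By the symmetry of the Hessian and the Bianchi identities, the number of alternated indices in a factor is at most its weight. Equality is only possible for $F$, $\nabla F$ and $R$. So $a_j=0$ for $j<d$, and $a_d$ contains only these three kinds of factors. As $d$ is odd, $\nabla F$ occurs an odd number of times in each term. The matrix product then anticommutes with $F$ and has trace zero. Hence $a_d=0$ as well, which proves (C) with $\alpha_0=1$.

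\section{The proof of self-averaging and of the variation formula}
\label{sec-theta}

We now prove Theorem~2. Only finitely many words were needed in Section~\ref{sec-homotopy}. So, by the Proposition, the conclusions of Theorem~1 hold almost surely. The determinant of $L_\rho(0)$ is the product of the numbers $(-\kappa^2|x|^2-g(\kappa|x|)^4)^{N\dim(S)/2}$ over $|x|\leq\rho$. It is positive, because the sites come in pairs $\pm x$. This gives the second equality in \eqref{eq-theta}.

To complete (i), we show that the limit is non-random. Fix $z\in\Gamma$, and let $P'=P_{\omega^z}$ and $F'=2P'-\one$. By (H2) and (H3), $\sum_{x,y}\EE\|(F'-F)_{xy}\|<\infty$, so $F'-F$ is almost surely trace class. By Lemma~2, $T_0^{-1}$ differs by $o(1)$ in norm from
$$
(\kappa D+iG^2)^{-1}P+(\kappa D-iG^2)^{-1}(\one-P)\;.
$$
As $\kappa\to0$, this bounded family tends to $-iF$ in the $*$-strong topology, and $G$ tends strongly to $\one$. Therefore
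$$
\frac{\det L_\rho(P')}{\det L_\rho(P)}\;=\;\det\big(\one+iG(F'-F)G\,T_0^{-1}\big)\;\longrightarrow\;\det(F'F)^{\dim(S)}\;,
$$
where the last determinant is taken on $\ell^2(\Gamma,\CM^N)$. The operator $F'F$ is conjugate to its inverse $FF'$, so its determinant is $\pm1$. Since $\dim(S)$ is even, the limit is $1$. Thus $e^{2\pi i\xi(D_P)}$ is almost surely unchanged when one $\omega_z$ is resampled. By \eqref{eq-ES} its variance vanishes.

\vspace{.1cm}

For (ii), note that the error in \eqref{eq-theta}, and the radius from which it is valid, are controlled by finitely many of the norms in (B) and of the suprema in \eqref{eq-prop}. By the proof of the Proposition these are bounded in probability, uniformly in $s$. Hence $\arg\det L_\rho(P_s)$ converges to $\theta(P_s)$ in probability, uniformly in $s$. For fixed $\rho$ the determinant is a polynomial in finitely many blocks, so it is continuous in probability. The continuity of $\theta(P_s)$ follows.

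\vspace{.1cm}

Under the hypotheses of (iii), the estimates of Section~\ref{sec-inv} are uniform in $s$ and $\omega$. For large $\rho$,
$$
\partial_s\arg\det L_\rho(P_s)\;=\;\Im\Tr(A)\;=\;\frac1{2i}\,\Trodd(A)\;,\qquad A\;=\;i\,G\dot FG\,T_0^{-1}\;.
$$
Up to $O(\kappa)$ in trace norm, $A$ is a sum of words whose first letter $F$ is replaced by $\dot F$. Their symbols depend only on $g$ and $d$. Formula \eqref{eq-mean} and the bound on the fluctuations apply without change. In \eqref{eq-mean} we eliminate the first step by $v_1=-v_2-\ldots-v_r$, so that no commutator falls on $\dot F$. The undifferentiated factors $F$ anticommute with $\dot F$ and with the commutators, and can be moved to the left. It follows that, in $L^1$ and uniformly in $s$,
$$
\partial_s\arg\det L_\rho(P_s)\;\longrightarrow\;c_1\,\Tt(F\dot P\,\Omega)+c_2\,\Tt(\dot P\,\Omega)\;,
$$
with constants that depend only on $g$ and $d$. Replacing $P$ by $\one-P$ turns the localizer into its adjoint. This reverses the sign of the left side and of the first term, but not of the second. So the second term vanishes, and integration in $s$ gives $d\theta/ds=c_1\Tt(F\dot P\,\Omega)$.

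The constant $c_1$ can now be read off from periodic paths, for which $d\xi/ds$ is given by \eqref{eq-APS} below. The trace $\Tt(F\dot P\,\Omega)$ does not vanish identically on these, as its integral over a loop is a non-zero multiple of the Chern number in dimension $d+1$. This proves \eqref{eq-var}.

\appendix

\section{Review of localization bounds and of the variation of $\eta$}

We collect the standard facts used above. The Efron--Stein inequality \cite{BLM} states that a square integrable function $Z$ of the independent variables $\omega_z$ satisfies
\begin{equation}
\label{eq-ES}
\EE\,|Z-\EE Z|^2\;\leq\;\frac12\sum_z\EE\,|Z(\omega)-Z(\omega^z)|^2\;.
\end{equation}

Next let $H_\omega=H_0+\sum_xV(\omega_x)|x\rangle\langle x|$. Here $H_0$ is selfadjoint, has finite range and commutes with the $U_a$, and $V$ is a bounded function with values in the Hermitian $N\times N$ matrices. Put $R(t)=(H_\omega-\mu-it)^{-1}$. By a mobility gap at $\mu$ we mean the fractional moment bound
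$$
\sup_{t\neq0}\;\EE\,\|R(t)_{xy}\|^\beta\;\leq\;C\,e^{-a|x-y|}
$$
for some $0<\beta<1$ and $a>0$. It holds in particular in a spectral gap, by the Combes--Thomas estimate. The Fermi projection $P=\chi(H_\omega<\mu)$ satisfies (H1), and (H2) is proved in \cite{AG}. For (H3), let $R'(t)$ be the resolvent at $\omega^z$. As $\mu$ is almost surely no eigenvalue, $P_\omega-P_{\omega^z}=\frac1{2\pi}\int dt\,(R'(t)-R(t))$. The resolvent identity and the trivial bound give
$$
\|(R-R')_{xy}\|\;\leq\;\min\Big\{C\,\|R_{xz}\|\,\|R'_{zy}\|\,,\;\frac2{|t|}\Big\}\;\leq\;C\,|t|^{\frac\beta2-1}\,\|R_{xz}\|^{\frac\beta2}\|R'_{zy}\|^{\frac\beta2}\;.
$$
For $|t|\leq1$, the Cauchy--Schwarz inequality bounds the expectation by $C|t|^{\beta/2-1}e^{-a|x-z|/2}$. For $|t|\geq1$, the first entry of the minimum is at most $Ct^{-2}e^{-a'|x-z|}$ by the Combes--Thomas estimate. Integration over $t$ gives (H3).

\vspace{.2cm}

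Finally, for a smooth path of twisted Dirac operators on a closed manifold, $\xi$ mod $\ZM$ is differentiable with \cite{APS,BF}
$$
\frac{d\xi}{ds}\;=\;-\frac1{\sqrt\pi}\,\lim_{t\to0}\,t^{1/2}\,\Tr\big(\dot D_P\,e^{-tD_P^2}\big)\;.
$$
To fix the constants, we spell this out for periodic $P_s$ in Example~2. Identify the ranges of the $P_s$ by the parallel transport generated by $[\dot P,P]$. Then
$$
\dot D_P\;=\;\sum_j\gamma_j\,P[\dot P,[X_j,P]]\;,\qquad
D_P^2\;=\;\sum_j(PX_jP)^2+\sum_{j\neq l}\gamma_j\gamma_l\,P[X_j,P][X_l,P]\;.
$$
In the heat expansion only the term with $n-1$ curvature factors survives. Since $\tr_S(\gamma_1\cdots\gamma_d)=(2i)^{n-1}$, it equals $(\pi/t)^{d/2}\frac{(-2it)^{n-1}}{(n-1)!}\Tt(F\dot P\,\Omega)$. Hence
\begin{equation}
\label{eq-APS}
\frac{d\xi}{ds}\;=\;-\frac{(-2\pi i)^{n-1}}{(n-1)!}\;\Tt(F\dot P\,\Omega)\;.
\end{equation}

\end{document}
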